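# A short proof of the Borodin–Gorin theorem on infinitely many nonintersecting random walks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Borodin and Gorin proved that $N$ random walks, Doob-transformed by the $q$-Vandermonde determinant, converge as $N\to\infty$ to a Feller process with determinantal correlations. We deduce this from three short lemmas: a tail bound, a correlation formula for finitely many particles, and the continuity of that formula in the initial configuration. The proof gives the correlation kernel for every deterministic initial state. The same estimates reprove the classification of $q$-Gibbs measures, which was an input to the original proof.

## 1. The theorem

### Notation

Fix $0<q<1$. Put $\xi_i=q^{1-i}$, $(z;q)_N=\prod_{j=0}^{N-1}(1-q^jz)$ and $\kappa=(q;q)_\infty>0$.

Let $\Omega$ be the set of all subsets $X=\{x_1<x_2<\cdots\}$ of $\mathbb Z$, finite or infinite, that are bounded below. Put $x_i=+\infty$ for $i>|X|$, and give $\Omega$ the topology of coordinatewise convergence. This is the space $\overline{\mathcal N}$ of [BG], with $x_i=\nu_i+i-1$.

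Each set $\Omega_m=\{X:x_1\ge m\}$ is open, and $X\mapsto\mathbf 1_X$ identifies it with the compact space $\{0,1\}^{\{m,m+1,\dots\}}$. So $\Omega$ is locally compact and finite configurations are dense. For finite $A\subset\mathbb Z$ the events $\{Y\supseteq A\}$ are clopen, and their probabilities determine a probability measure on $\Omega$. By Stone–Weierstrass, the functions in $C_0(\Omega)$ that depend on finitely many coordinates are dense in $C_0(\Omega)$. A Markov kernel is *Feller* if it preserves $C_0(\Omega)$.

A function $g$ is *admissible* if it is a finite product of factors
$$z^{\pm1},\qquad 1+\beta z^{\pm1},\qquad e^{\gamma z^{\pm1}},\qquad (1-\alpha/z)^{-1}\qquad(\beta,\gamma>0,\ 0<\alpha<1).$$
Write $g(z)=\sum_n g[n]z^n$ for $|z|\ge1$. For $|X|=|Y|=N<\infty$, the transition probability of the $N$ walks [BG, Proposition 2.4] is
$$P_g(X,Y)=\frac{h(Y)}{h(X)}\,\frac{\det\big(g[y_j-x_i]\big)_{i,j\le N}}{g(\xi_1)\cdots g(\xi_N)},\qquad h(X)=\det\big(\xi_i^{x_j}\big)_{i,j\le N}.\tag{1}$$
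Empty determinants equal $1$. We regard (1), for all $N$ together, as a single kernel on a dense subset of $\Omega$.

Time runs over $\mathbb Z_{\ge0}$ or $[0,\infty)$. Fix functions $G_t$ such that $G_0=1$ and $G_t/G_s$ is admissible for $s\le t$. The cases in [BG] are $G_t=g_0\cdots g_{t-1}$ with admissible $g_j$, and $G_t=e^{t(\gamma_+z+\gamma_-/z)}$ with $\gamma_\pm\ge0$.

For $X\in\Omega$ and $a\in X$, define $c^X_{a,i}$ by the Lagrange interpolation product
$$\sum_{i\ge1}c^X_{a,i}u^{i-1}=\prod_{b\in X\setminus\{a\}}\frac{1-q^bu}{1-q^{b-a}}.\tag{2}$$
Set $c^X_{a,i}=0$ for $a\notin X$. Finally, put
$$T_{s,t}(x,y)=(G_t/G_s)[y-x],\qquad \phi^X_{a,t}(y)=\sum_{i\ge1}c^X_{a,i}\frac{\xi_i^y}{G_t(\xi_i)},$$
$$K_X(s,x;t,y)=-\mathbf 1_{s>t}\,T_{t,s}(y,x)+\sum_{a\in X}T_{0,s}(a,x)\,\phi^X_{a,t}(y).\tag{3}$$

### Statement

**Theorem 1.**

**(a)** For every admissible $g$, the kernel (1) extends uniquely to a Feller Markov kernel $P_g$ on $\Omega$. It preserves the number of particles, finite or infinite, and $P_gP_{g'}=P_{gg'}$.

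**(b)** For $G_t=e^{t(\gamma_+z+\gamma_-/z)}$, the semigroup $P_{G_t}$ is strongly continuous on $C_0(\Omega)$.

**(c)** Let $Z_N$ and $Z$ be Markov processes with transition kernels $P_{G_t/G_s}$. If $Z_N(0)\to Z(0)$ in law, then all finite-dimensional distributions and correlation functions of $Z_N$ converge to those of $Z$. In particular, this applies when $Z_N$ is the $N$-particle chain.

**(d)** If $Z(0)=X$ is any point of $\Omega$, then for distinct pairs $(t_1,y_1),\dots,(t_n,y_n)$,
$$\mathbb P\big(y_j\in Z(t_j)\text{ for all }j\big)=\det\big(K_X(t_i,y_i;t_j,y_j)\big)_{i,j\le n}.$$

**(e)** For $X=\mathbb Z_{\ge0}$,
$$\begin{aligned}K_X(s,x;t,y)={}&-\frac{\mathbf 1_{s>t}}{2\pi\mathrm i}\oint\frac{G_s(w)}{G_t(w)}\frac{dw}{w^{x-y+1}}\\&+\frac1{(2\pi\mathrm i)^2}\oint dw\int dz\,\frac{G_s(w)}{G_t(z)}\frac{(w;q)_\infty}{(z;q)_\infty}\frac{z^y}{w^{x+1}}\frac1{w-z}.\end{aligned}\tag{4}$$
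Here $w$ runs counterclockwise over $|w|=\rho_1$ and $z$ runs down the line $\operatorname{Re}z=\rho_2$. We take $0<\rho_1<\rho_2<1$, with $\rho_1$ larger than every parameter $\alpha$ of $G_s$.

Borodin and Gorin define their limit kernel indirectly, through $q$-Gibbs measures. Section 4 proves that it equals $P_g$ and that their initial laws satisfy the hypothesis of (c). We therefore recover their main theorem in full, namely [BG, Theorems 5.1, 5.4, 5.6, 6.15 and 6.17]. Their independent result on the large-time behaviour of PushASEP is not discussed here.

### Previous work and what is new

To my knowledge, the proof in [BG] is the only existing proof of the theorem. It applies the method of intertwiners of Borodin and Olshanski [BO] and has four main inputs:

1. Gorin's description of the boundary of the $q$-Gelfand–Tsetlin graph [G].
2. An extension of that boundary, whose topology is identified through an asymptotic factorization of Schur functions [BG, §§6.1–6.2].
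3. Separate Feller estimates for the finite levels and for the links to the boundary [BG, §6.3].
4. The finite-particle correlation kernel of Borodin and Ferrari [BF].

Later work of Petrov [P], Cuenca [C] and Olshanski [O] treats this boundary, its links and their generalizations.

The proof of Theorem 1 occupies Sections 2 and 3 and uses none of the four inputs. Beyond standard analysis and linear algebra, it needs only the Lindström–Gessel–Viennot lemma. The proof is the main contribution. Part (d) for arbitrary infinite $X$ also appears to be new, since [BG] treats only $X=\mathbb Z_{\ge0}$.

Several ideas are borrowed. Katori and Tanemura [KT1, KT2] constructed infinite systems by writing the kernel with interpolation products and passing to a limit in the initial configuration. See Katori [K] for random walks with the ordinary Vandermonde determinant, and Assiotis and Li [AL] for recent results on Dyson's model. Mirsajjadi [M] found the kernel for all initial states in a Brownian analogue of the present model, whose Feller property had been obtained by intertwiners. Petrov [P] used the inverse Vandermonde matrix to compute the $q$-links. The observation here is that two elementary bounds, both coming from $\kappa>0$, make the direct approach work on all of $\Omega$.

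## 2. Three lemmas

For $|\zeta_i|\ge1$, the Cauchy–Binet formula gives the absolutely convergent sum
$$\sum_{y_1<\dots<y_n}\det\big(g[y_j-x_i]\big)\det\big(\zeta_i^{y_j}\big)=\det\big(\zeta_i^{x_j}\big)\prod_{i\le n}g(\zeta_i).\tag{5}$$
So the rows of (1) sum to $1$. Their nonnegativity is part of (8) below. Cauchy–Binet also gives $P_gP_{g'}=P_{gg'}$ on finite configurations.

For $k\le|X|<\infty$, let $h_k(X)=\det(\xi_i^{x_j})_{k<i,j\le|X|}$. By Vandermonde's formula,
$$h_k(X)=\prod_{j>k}\xi_j^{x_j}\prod_{k<i<j}(1-q^{x_j-x_i}),$$
with indices at most $|X|$. Since $x_j-x_i\ge j-i$, we have $\kappa\le\prod_{j>i}(1-q^{x_j-x_i})\le1$ for each $i$. Hence
$$\kappa^k\le\frac{h(X)}{\xi_1^{x_1}\cdots\xi_k^{x_k}\,h_k(X)}\le1.\tag{6}$$

**Lemma 1.** For finite $X$, $1\le k\le|X|$ and $r\ge0$,
$$P_g\Big(X,\big\{Y:\max_{i\le k}|y_i-x_i|>r\big\}\Big)\le\varepsilon_k(g,r):=\kappa^{-k}\sum_{i\le k}\sum_{|n|>r}\frac{g[n]\xi_i^n}{g(\xi_i)}.\tag{7}$$
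The right side does not depend on $X$ and tends to $0$ as $r\to\infty$.

*Proof.* Let $N=|X|$. We first show the classical inequality
$$0\le\det\big(g[y_j-x_i]\big)_{i,j\le N}\le\prod_{i\le k}g[y_i-x_i]\cdot\det\big(g[y_j-x_i]\big)_{k<i,j\le N}.\tag{8}$$
If $g$ has no exponential factors, $g[y-x]$ is the weight of paths from $x$ to $y$ in a planar acyclic network with nonnegative weights and one layer for each factor. By the Lindström–Gessel–Viennot lemma [L, GV], the determinant is the weight of families of disjoint paths $x_i\to y_i$. Allowing the first $k$ paths to meet any other path gives (8). Exponential factors follow from $(1+\gamma z^{\pm1}/n)^n\to e^{\gamma z^{\pm1}}$.

By (6) and (8),
$$P_g(X,Y)\le\kappa^{-k}\prod_{i\le k}\frac{g[y_i-x_i]\,\xi_i^{y_i-x_i}}{g(\xi_i)}\cdot\left[\frac{h_k(Y)}{h_k(X)}\frac{\det(g[y_j-x_i])_{k<i,j\le N}}{g(\xi_{k+1})\cdots g(\xi_N)}\right].$$
The bracket is nonnegative, and by (5) its sum over all $y_{k+1}<\dots<y_N$ is $1$. So the law of the first $k$ displacements is at most $\kappa^{-k}$ times the product of the probability laws $n\mapsto g[n]\xi_i^n/g(\xi_i)$. A union bound gives (7). ∎

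**Lemma 2.** Theorem 1(d) holds for finite $X$.

*Proof.* This is the Eynard–Mehta computation [EM, J], which we include in full. Setting $u=q^{-b}$ in (2) gives
$$\sum_{i\le|X|}c^X_{a,i}\,\xi_i^b=\delta_{ab}\qquad(a,b\in X),\tag{9}$$
so $(c^X_{a,i})$ is the inverse of the matrix $(\xi_i^b)$. Omitting the superscript $X$, we get
$$\det\big(\phi_{a,t}(y)\big)_{a\in X,\,y\in Y}=\frac{h(Y)}{h(X)\prod_{i\le|X|}G_t(\xi_i)}.$$
Also $T_{r,s}T_{s,t}=T_{r,t}$ and $T_{s,t}\phi_{a,t}=\phi_{a,s}$.

Let $f$ be a function supported on a finite set $S$ of space-time points, whose distinct times are $t_1<\dots<t_\ell$. Let $f_j$ denote multiplication by $f(t_j,\cdot)$. In a product of the kernels (1), the factors $h$ telescope. Cauchy–Binet therefore gives
$$\mathbb E\prod_{(t,y)\in S}\big(1+f(t,y)\mathbf 1_{y\in Z(t)}\big)=\det M,$$
$$M_{ab}=\big(T_{0,t_1}(1+f_1)T_{t_1,t_2}\cdots(1+f_\ell)\,\phi_{b,t_\ell}\big)(a),\qquad a,b\in X.$$
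View $f$ as a diagonal $S\times S$ matrix, and define finite matrices
$$A_{a,(t,y)}=T_{0,t}(a,y),\qquad V_{(s,x),(t,y)}=\mathbf 1_{s<t}T_{s,t}(x,y),\qquad B_{(t,y),b}=\phi_{b,t}(y).$$
Expanding the factors $1+f_j$ and using (9) yields
$$M=I+AfB+AfVfB+\dots=I+Af(I-Vf)^{-1}B.$$
Since $Vf$ is nilpotent, $\det(I-Vf)=1$. Thus
$$\det M=\det\big(I+BAf(I-Vf)^{-1}\big)=\det\big(I+(BA-V)f\big).$$
The matrix $BA-V$ is the transpose of $K_X$ restricted to $S$. Compare the coefficients of $\prod_{(t,y)\in S}f(t,y)$. ∎

For admissible $g$ and $\rho>0$, there are constants $C,d\ge0$ such that
$$|1/g(z)|\le C|z|^d\qquad(\operatorname{Re}z\ge\rho).\tag{10}$$
Indeed, in this half-plane $|1+\beta z^{\pm1}|\ge1$, $|e^{\gamma z^{\pm1}}|\ge1$, and $1-\alpha/z$ is bounded.

**Lemma 3.** Each $c^X_{a,i}$ is continuous in $X$. For fixed $i$ and $m$, it is bounded uniformly in $a\in\mathbb Z$ and $X\in\Omega_m$. The series defining $K_X(s,x;t,y)$ converges absolutely and is continuous in $X\in\Omega$.

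*Proof.* Work on the open set $\Omega_m$. Since $|1-q^{\pm n}|\ge1-q^n$ for $n\ge1$, the product of the denominators in (2) has modulus at least $\kappa^2$. Since $\sum_{b\ge m}q^b<\infty$, the product (2) converges uniformly in $X$ and locally uniformly in $u$. So $c^X_{a,i}$ is continuous, and
$$|c^X_{a,i}|\le D_i,\qquad\text{where}\quad\sum_{i\ge1}D_iu^{i-1}=\kappa^{-2}\prod_{b\ge m}(1+q^bu).$$
By (10), the double series in (3) is dominated term by term by
$$C\sum_{a\in\mathbb Z}G_s[x-a]\sum_{i\ge1}D_i\,\xi_i^{y+d}=C\,G_s(1)\,\kappa^{-2}\prod_{b\ge m}(1+q^{b-y-d})<\infty.$$
Hence it converges uniformly on $\Omega_m$. ∎

## 3. Proof of Theorem 1

**(a)** Take $G_t=g^t$ in discrete time. For finite $X$ and finite $A\subset\mathbb Z$, Lemma 2 gives
$$P_g(X,\{Y\supseteq A\})=\det\big(K_X(1,x;1,y)\big)_{x,y\in A}.\tag{11}$$
By Lemma 3, the right side is continuous on all of $\Omega$.

Let $X$ be infinite, and let $X^n\to X$ be finite configurations. They all lie in some $\Omega_m$. By Lemma 1,
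$$P_g(X^n,\Omega_{m-r})\ge1-\varepsilon_1(g,r),$$
so the measures $P_g(X^n,\cdot)$ are tight. The events in (11) are clopen, so every subsequential limit satisfies (11) at $X$, and this determines it. The measures therefore converge weakly. Define $P_g(X,\cdot)$ to be their limit.

The bound (7) passes to the limit, because its event is clopen and the first $k$ coordinates of $X^n$ eventually equal those of $X$. Thus (7) and (11) hold for all $X\in\Omega$. The preceding argument now applies to any convergent sequence in $\Omega$. It shows that $P_g$ preserves bounded continuous functions.

If $f$ is supported in $\Omega_m$ and $x_1<m-r$, then $|P_gf(X)|\le\|f\|_\infty\,\varepsilon_1(g,r)$. So $P_gf$ vanishes at infinity, and $P_g$ is Feller. Letting $r\to\infty$ in (7) shows that infinite configurations stay infinite. Uniqueness and $P_gP_{g'}=P_{gg'}$ follow from the density of finite configurations.

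**(b)** Let $f\in C_0(\Omega)$ depend only on the first $k$ coordinates. Infinite coordinates do not move, so (7) with $r=0$, applied to the first $\min(k,|X|)$ particles, gives
$$\|P_{G_t}f-f\|_\infty\le2\|f\|_\infty\,\kappa^{-k}\sum_{i\le k}\Big(1-\frac{G_t[0]}{G_t(\xi_i)}\Big).$$
This tends to $0$ as $t\to0$. Such $f$ are dense, and the $P_{G_t}$ are contractions.

**(c)** Let $t_1<\dots<t_\ell$, and let $f_1,\dots,f_\ell$ be bounded and continuous. Then
$$\mathbb E_X\prod_jf_j(Z(t_j))=P_{G_{t_1}}\big(f_1\,P_{G_{t_2}/G_{t_1}}(f_2\cdots)\big)(X)$$
is bounded and continuous in $X$ by the proof of (a). Integrate it against the initial laws. Such products determine weak convergence on $\Omega^\ell$. Taking $f_j=\mathbf 1_{\{Y\supseteq A_j\}}$ gives the convergence of correlation functions.

**(d)** Both sides are continuous in $X$, by (c) and Lemma 3. By Lemma 2 they agree on a dense set.

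**(e)** The first terms of (3) and (4) agree by Cauchy's formula. For the second terms, first take $X=\{0,\dots,N-1\}$.

Multiplying the inverse matrices of (9) in the other order shows that $\sum_ac^X_{a,i}w^a$ equals $\delta_{ij}$ at $w=\xi_j$, for $i,j\le N$. It is a polynomial of degree less than $N$, so
$$\sum_ac^X_{a,i}w^a=\operatorname*{Res}_{z=\xi_i}\frac{(w;q)_N}{(z;q)_N\,(w-z)}.$$
The second term of (3) is therefore
$$\frac1{2\pi\mathrm i}\oint\frac{G_s(w)\,dw}{w^{x+1}}\sum_{i\le N}\operatorname*{Res}_{z=\xi_i}\frac{z^y\,(w;q)_N}{G_t(z)\,(z;q)_N\,(w-z)}.$$
By (10), there is an $N_0$ such that for $N\ge N_0$ the last fraction is $O(|z|^{-2})$ as $z\to\infty$ in $\operatorname{Re}z\ge\rho_2$. The sum of residues then equals $(2\pi\mathrm i)^{-1}$ times the integral down the line $\operatorname{Re}z=\rho_2$. This gives (4) with $N$ in place of $\infty$.

On that line $|1-q^jz|\ge1-q^j\rho_2$, so $|(z;q)_N|\ge(\rho_2;q)_\infty\,|(z;q)_{N_0}|$. Let $N\to\infty$, using dominated convergence on the right side of (4) and Lemma 3 on the left. ∎

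## 4. Agreement with the $q$-Gibbs construction

Theorem 1 is now proved. It remains to match it with the definitions in [BG]. Those definitions rest on the classification of $q$-Gibbs measures, so we prove that classification too.

Let $\Gamma_N=\{X\in\Omega:|X|\le N\}$. Under $x_i=\lambda_{N+1-i}+i-1$, this closed set is the space of extended signatures of length $N$. Let $X\in\Gamma_{N+1}$, $p=\min(|X|,N)$ and $v_i=q^N\xi_i$. In these coordinates, the link of [BG, §3] is the following measure on $p$-point configurations:
$$\Lambda^{N+1}_N(X,Y)=\frac{\det(v_i^{y_j})_{i,j\le p}}{\det(v_i^{x_j})_{i,j\le|X|}}\prod_{i\le p}(1-v_i)\,\mathbf 1_{x_i\le y_i<x_{i+1}}.\tag{12}$$
A *coherent system* is a sequence of probability measures $M_N$ on $\Gamma_N$ with $M_{N+1}\Lambda^{N+1}_N=M_N$. The corresponding *$q$-Gibbs measure* is the law of the backward Markov chain $(X^N)_{N\ge0}$ with these marginals and links.

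**Theorem 2** (cf. [G] and [BG, §§6.1–6.2]).

**(i)** Under any $q$-Gibbs measure, each coordinate of $X^N$ is almost surely eventually constant. Thus $X^N$ converges to some $X^\infty\in\Omega$, and $M_N$ converges weakly to the law $\mu$ of $X^\infty$.

**(ii)** The map $(M_N)\mapsto\mu$ is a bijection from coherent systems onto probability measures on $\Omega$. It is a homeomorphism for the weak topologies.

**(iii)** If $(M_N)$ corresponds to $\mu$, then $(M_NP_g)$ is coherent and corresponds to $\mu P_g$.

*Proof.* Let $0<|u_i|<1$ for $i\le N$, and let $u_{N+1}=1$. For $0\le k\le p$, summing a geometric series in each column gives
$$\begin{aligned}\prod_{k<i\le p}(1-u_i)\sum_{\substack{x_j\le y_j<x_{j+1}\\ k<j\le p}}\det(u_i^{y_j})_{k<i,j\le p}&=\det\big(u_i^{x_j}-u_i^{x_{j+1}}\big)_{k<i,j\le p}\\&=\det(u_i^{x_j})_{k<i,j\le|X|}.\end{aligned}\tag{13}$$
Here $u_i^{+\infty}=0$, and the last equality follows by subtracting consecutive columns. Taking $u=v$ and $k=0$ shows that (12) is stochastic.

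**(i)** The ratio in (6) is unchanged when $\xi$ is replaced by $v$. Apply (6) to both determinants in (12), and sum over $y_{k+1},\dots,y_p$ using (13). As in Lemma 1, for $k\le p$ the law of the first $k$ displacements is at most $\kappa^{-k}$ times the product of the geometric laws $n\mapsto(1-v_i)v_i^n$. Infinite coordinates do not move. Hence, for all $k\le N$,
$$\Lambda^{N+1}_N\big(X,\{y_i\ne x_i\text{ for some }i\le k\}\big)\le\kappa^{-k}(\xi_1+\dots+\xi_k)\,q^N.\tag{14}$$
This is summable in $N$, so Borel–Cantelli proves (i).

**(ii)** For finite $X$, put $\chi_\zeta(X)=\det(\zeta_i^{x_j})_{i,j\le|X|}/h(X)$. Suppose that $0<|\zeta_i|<\xi_{N+1}$ for $i\le N$ and that $\zeta_{N+1}=\xi_{N+1}$. Then (13) with $u=q^N\zeta$ gives
$$\Lambda^{N+1}_N\chi_\zeta(X)=\chi_\zeta(X)\prod_{i\le p}\frac{1-q^N\xi_i}{1-q^N\zeta_i}.\tag{15}$$
For $n\ge0$ and $z=(z_1,\dots,z_n)$ with $0<|z_i|<1$, define
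$$\Phi_z(X)=\det\Big(\sum_{a\in X}z_i^a\,c^X_{a,j}\Big)_{i,j\le n}.$$
By Lemma 3, $\Phi_z$ is continuous on $\Omega$. It vanishes when $|X|<n$. When $n\le|X|<\infty$, it equals $\chi_\zeta(X)$ with $\zeta=(z_1,\dots,z_n,\xi_{n+1},\xi_{n+2},\dots)$. To see this, multiply $(\zeta_i^a)$ by the inverse matrix $(c^X_{a,j})$: the rows $i>n$ become unit vectors. Iterating (15), the composite link $\Lambda^L_N$ satisfies, on $\Gamma_L$ and for $n\le N$,
$$\Lambda^L_N\Phi_z=\Phi_z\prod_{N\le l<L}\ \prod_{i\le n}\frac{1-q^l\xi_i}{1-q^lz_i}.\tag{16}$$

The functions $\Phi_z$ with $n\le N$ separate finite measures on the countable compact set $\Gamma_N\cap\Omega_m$. Indeed, let $\sigma\ne0$ be a finite signed measure there, and choose $Y$ with $\sigma(Y)\ne0$ and $n=|Y|$ maximal. The coefficient of $z_1^{y_1}\cdots z_n^{y_n}$ in $\int\Phi_z\,d\sigma$ is $\sigma(Y)/h(Y)\ne0$.

Suppose $X^L\in\Gamma_L$ and $X^L\to X$. Links move particles only to the right, so all the measures $\Lambda^L_N(X^L,\cdot)$ live on one set $\Gamma_N\cap\Omega_m$. By compactness and separation, they converge to a probability measure $\Lambda^\infty_N(X,\cdot)$, characterized by (16) with $L=\infty$. This characterization also shows that $\Lambda^\infty_N(X,\cdot)$ is weakly continuous in $X$ and that $\Lambda^\infty_{N+1}\Lambda^{N+1}_N=\Lambda^\infty_N$.

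For a $q$-Gibbs measure and bounded continuous $f$, part (i) now gives
$$\int f\,dM_N=\mathbb E\,\Lambda^L_Nf(X^L)\longrightarrow\mathbb E\,\Lambda^\infty_Nf(X^\infty).$$
So $M_N=\mu\Lambda^\infty_N$, which proves injectivity and shows that $M_N$ depends continuously on $\mu$.

Conversely, $(\mu\Lambda^\infty_N)_N$ is coherent for every probability measure $\mu$. Take $X^L$ to consist of the first $L$ points of $X$, and sum (14) over the levels from $N$ on. The set $\{Y:y_i=x_i\text{ for }i\le k\}$ is closed, so its $\Lambda^\infty_N(X,\cdot)$-measure is $1-O_k(q^N)$, uniformly in $X$. Hence $\|\Lambda^\infty_Nf-f\|_\infty\to0$ for all $f\in C_0(\Omega)$. It follows that $\int f\,d(\mu\Lambda^\infty_N)\to\int f\,d\mu$ uniformly in $\mu$. This proves surjectivity and the continuity of $(M_N)\mapsto\mu$.

**(iii)** Take $|\zeta_i|=\xi_i$ for $i\le N$ and $\zeta_{N+1}=\xi_{N+1}$. By the rearrangement inequality and (6), every monomial of $\det(\zeta_i^{y_j})$ has modulus at most $\prod_j\xi_j^{y_j}\le\kappa^{-|Y|}h(Y)$. So $\chi_\zeta$ is bounded on $\Gamma_{N+1}$. Moreover, a probability measure $\sigma$ on $p$-point configurations is determined by the Fourier coefficients of $\int\chi_\zeta\,d\sigma$.

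By (5) and (15), both $P_g\Lambda^{N+1}_N$ and $\Lambda^{N+1}_NP_g$ send $\chi_\zeta$ to the function
$$X\mapsto\chi_\zeta(X)\prod_{i\le p}\frac{g(\zeta_i)}{g(\xi_i)}\,\frac{1-q^N\xi_i}{1-q^N\zeta_i}.$$
The two kernels are therefore equal, and $(M_NP_g)$ is coherent. Finally, $M_NP_g\to\mu P_g$ by (i) and Theorem 1(c). ∎

Since $|X^N|=\min(|X^\infty|,N)$, ordinary (non-extended) Gelfand–Tsetlin schemes correspond to infinite $X^\infty$. Property (iii) with $\mu=\delta_X$ is exactly how [BG, §4] defines the limit kernel at an infinite configuration $X$. At finite configurations it is defined there by (1). Thus their kernel $\overline P_\infty(g)$ is our $P_g$.

In [BG, Theorem 5.1], $\mu$ is any law on infinite configurations, and the $N$-particle chain starts from the corresponding $M_N$. Since $M_N\to\mu$, Theorem 1(c) applies. The events prescribing finite values of the first $k$ particles at finitely many times are clopen, and the limit process has infinitely many particles. By Scheffé's lemma, the joint laws of these coordinates converge in total variation. This gives the convergence on all cylinder sets asserted there.

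## References

[AL] T. Assiotis, F. Li, *Infinite-dimensional Dyson Brownian motion(s)*, arXiv:2609.26386.

[BF] A. Borodin, P. L. Ferrari, *Anisotropic growth of random surfaces in 2+1 dimensions*, Comm. Math. Phys. 325 (2014), 603–684.

[BG] A. Borodin, V. Gorin, *Markov processes of infinitely many nonintersecting random walks*, Probab. Theory Related Fields 155 (2013), 935–997. Numbering follows arXiv:1106.1299, version dated January 23, 2012.

[BO] A. Borodin, G. Olshanski, *Markov processes on the path space of the Gelfand–Tsetlin graph and on its boundary*, arXiv:1009.2029.

[C] C. Cuenca, *Asymptotic formulas for Macdonald polynomials and the boundary of the $(q,t)$-Gelfand–Tsetlin graph*, arXiv:1704.02429.

[EM] B. Eynard, M. L. Mehta, *Matrices coupled in a chain. I. Eigenvalue correlations*, J. Phys. A 31 (1998), 4449–4456.

[G] V. Gorin, *The $q$-Gelfand–Tsetlin graph, Gibbs measures and $q$-Toeplitz matrices*, Adv. Math. 229 (2012), 201–266.

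[GV] I. Gessel, G. Viennot, *Binomial determinants, paths, and hook length formulae*, Adv. Math. 58 (1985), 300–321.

[J] K. Johansson, *Discrete polynuclear growth and determinantal processes*, Comm. Math. Phys. 242 (2003), 277–329.

[K] M. Katori, *Determinantal martingales and correlations of noncolliding random walks*, arXiv:1307.1856.

[KT1] M. Katori, H. Tanemura, *Non-equilibrium dynamics of Dyson's model with an infinite number of particles*, Comm. Math. Phys. 293 (2010), 469–497.

[KT2] M. Katori, H. Tanemura, *Markov property of determinantal processes with extended sine, Airy, and Bessel kernels*, arXiv:1106.4360.

[L] B. Lindström, *On the vector representations of induced matroids*, Bull. London Math. Soc. 5 (1973), 85–90.

[M] Z. S. Mirsajjadi, *Infinite-particle determinantal dynamics from Brownian motion on $\mathrm{GL}_N(\mathbb C)$*, arXiv:2609.35383.

[O] G. Olshanski, *Extended Gelfand–Tsetlin graph, its $q$-boundary, and $q$-B-splines*, arXiv:1607.04201.

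[P] L. Petrov, *The boundary of the Gelfand–Tsetlin graph: new proof of Borodin–Olshanski's formula, and its $q$-analogue*, arXiv:1208.3443.
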